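\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Srn{{\mathcal S}(\R^N)}
\newcommand\Duh{{\mathcal G}}
\newcommand\Ann{{\mathcal D}}
\newcommand\Hol{{\mathcal H}}
\newcommand\Nv{{\mathcal N}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\newcommand\Step[1]{\medskip\noindent{\bf Step #1.}\quad}

\begin{document}

\title[The critical dimension for local existence]{The critical dimension for local existence for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $iu_t+\Delta u+\lambda|u|^\alpha u=0$ on $\R^N$, where $\lambda\in\C\setminus\{0\}$ and $\alpha>0$ is not an even integer. If $N\ge 2\alpha+8$, we exhibit arbitrarily small initial values in $C^\infty_c(\R^N)$ for which there is no solution in $C([0,T],L^2\cap L^\infty)$, however small $T>0$ is. If $N<2\alpha+8$, such a solution exists for every Schwartz initial value, except possibly when $N\in\{7,8\}$ and $\alpha\le\frac14$. For $N>2\alpha+8$, the generic Schwartz initial value has no bounded local solution of finite mass. In sufficiently large dimensions, it has no local solution in $C([0,T],L^2\cap L^r)$ for any exponent $r$ which is critical or subcritical for the scaling.
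\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

This paper is concerned with the local solvability of the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\begin{cases}
iu_t+\Delta u+\lambda|u|^\alpha u=0\\ u(0,x)=u_0
\end{cases}
\end{equation}
on $\R^N$ when the initial value is as regular as one could wish, say $u_0\in\Srn$. Here $\alpha>0$ and $\lambda\in\C$, and we understand~\eqref{NLS} in the integral form
\begin{equation}\label{NLSi}
u(t)=e^{it\Delta}u_0+i\lambda\int_0^te^{i(t-s)\Delta}F(u(s))\,ds,\qquad F(z)=|z|^\alpha z .
\end{equation}

If $\alpha$ is an even integer, a contraction argument in $H^s$, $s>\frac N2$, produces a bounded local solution in every dimension. For all other $\alpha$, the function $F$ has limited smoothness at $0$. The $H^s$ theory \cite{GV,Tsutsumi,Kato,CW,Pecher} then requires, besides the scaling condition $s\ge s_c=\frac N2-\frac2\alpha$, an upper bound on $s$ in terms of $\alpha$. These two requirements are incompatible when $N$ is large. Cazenave and Naumkin~\cite{CN} drew attention to this gap, with the example $N=12$, $\alpha=1$. For all $N$, $\alpha$ and $\lambda$, they constructed bounded local solutions for a class of smooth, decaying initial values such that $|u_0|$ is bounded from below by a negative power of $1+|x|$. No Schwartz function satisfies this lower bound, and the question remained whether it can be removed.

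The upper bound on $s$ cannot be removed, as shown by Cazenave, Dickstein and Weissler~\cite{CDW}. The most precise results are those of Pineau and Taylor~\cite{PT}: the problem is locally well posed in $H^s$ if
\begin{equation}\label{fPT}
\max\{0,s_c\}<s<\min\Bigl\{\alpha+\frac72,\,2\alpha+3\Bigr\}
\end{equation}
and, if $\alpha$ is not an even integer, some $u_0\in C^\infty_c(\R^N)$ has no solution in $C([0,T],H^s)$ with $s\ge\max\{s_c,\alpha+\frac72\}$. These negative results limit the number of derivatives of a solution, but they say nothing about its size. They leave room for a local theory in $L^2\cap L^\infty$, or more generally in $L^2\cap L^r$ with $r\ge\frac{N\alpha}2$, where $F$ never has to be differentiated more than once.

We show that in large dimensions there is no such theory, and we determine the dimension at which bounded solutions cease to exist. We consider initial values that vanish simply on a piece of a sphere:
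\begin{equation}\label{fS}
\begin{split}
&\text{there exist a sphere $S\subset\R^N$ and a point $x_1\in S$ such that}\\
&\text{$u_0=0$ on a neighborhood of $x_1$ in $S$, and $\nabla u_0(x_1)\ne0$.}
\end{split}
\end{equation}
An example is $u_0(x)=z(1-|x|^2)e^{-|x|^2}$ with $z\in\C\setminus\{0\}$. We also set
\begin{equation*}
N_*(\alpha)=
\begin{cases}
2\alpha+8+\frac4\alpha&\text{if }\alpha\ge\frac12\\
2+\frac{12}\alpha&\text{if }0<\alpha<\frac12 .
\end{cases}
\end{equation*}
We prove the following three theorems.

\begin{thm}\label{eThm1}
Suppose $\alpha>0$ is not an even integer and $\lambda\in\C\setminus\{0\}$. Let $u_0\in\Srn$ satisfy~\eqref{fS}, and let $T>0$ be arbitrary.
\begin{enumerate}[{\rm (i)}]
\item If $N\ge2\alpha+8$, then~\eqref{NLSi} has no solution in $C([0,T],L^2\cap L^\infty)$.
\item If $N>2\alpha+8$, then~\eqref{NLSi} has no solution in $L^\infty((0,T),L^2\cap L^\infty)$.
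\item If $N>N_*(\alpha)$, then~\eqref{NLSi} has no solution in $C([0,T],L^2\cap L^r)$ for any $r\in[\frac{N\alpha}2,\infty]$.
\end{enumerate}
\end{thm}

Let $\Nv$ be the set of Schwartz functions that vanish nowhere. It is a $G_\delta$ subset of the Fr\'echet space $\Srn$, hence a Baire space.

\begin{thm}\label{eThm2}
Suppose $\alpha>0$ is not an even integer and $\lambda\in\C\setminus\{0\}$. There exist a dense $G_\delta$ subset of $\Srn$, and a dense $G_\delta$ subset of $\Nv$, consisting of initial values for which statements {\rm (ii)} and {\rm (iii)} of Theorem~$\ref{eThm1}$ hold for every $T>0$.
\end{thm}

\begin{thm}\label{eThm3}
Let $\alpha>0$, $\lambda\in\C$ and $N<2\alpha+8$. If $N=7$ or $N=8$, assume in addition that $\alpha>\frac14$. For every $u_0\in\Srn$, there exist $T>0$ and a unique solution $u\in C([0,T],L^2\cap L^\infty)$ of~\eqref{NLSi}.
\end{thm}

\begin{rem}\label{eRem1}
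We make several comments on these statements.
\begin{enumerate}[{\rm (i)}]
\item Let $\alpha>\frac14$ and $\lambda\ne0$. By Theorems~\ref{eThm1} and~\ref{eThm3}, \emph{every Schwartz initial value has a local solution in $C([0,T],L^2\cap L^\infty)$ if and only if $\alpha$ is an even integer or $N<2\alpha+8$.} For the mass-critical power $\alpha=\frac4N$ this means $N\le8$, and for the energy-critical power $\alpha=\frac4{N-2}$ it means $N\le9$.

\item Neither the sign of $\lambda$ nor the size of $u_0$ plays any role. Condition~\eqref{fS} is satisfied by real, radial functions which are arbitrarily small in $C^\infty_c(\R^N)$. If $\lambda<0$, there are global weak solutions of finite mass and energy \cite[Section~9.4]{Caz}. Under the assumptions of Theorem~\ref{eThm1}~(ii), each of them is unbounded on $(0,T)\times\R^N$ for every $T>0$. This includes the global, scattering solutions of the defocusing energy-critical equation~\cite{Visan} when $N\ge10$.

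\item By Theorem~\ref{eThm2}, the lower bound on $|u_0|$ in~\cite{CN} cannot be removed. It cannot even be replaced by the condition that $u_0$ does not vanish.

\item Consider the case $\alpha=1$. Solutions in $C([0,T],L^2\cap L^\infty)$ exist for all $u_0\in\Srn$ exactly when $N\le9$. If $N=12$ and~\eqref{fS} holds, then Proposition~\ref{eMain} below shows that the $H^s$ solution of~\cite{PT} satisfies $\limsup_{t\downarrow0}t\|u(t)\|_{L^\infty}>0$. For $N=14$ the same proposition excludes every $r>\frac{N\alpha}2$, and for $N\ge15$ the critical exponent is excluded as well.

\item Two other kinds of blowup should be compared with Theorem~\ref{eThm1}. The defocusing singularities of~\cite{MRRS,BCGS} concern large data and certain energy-supercritical powers, and they form after an interval of smooth evolution. In the dispersive blowup of~\cite{BS,BPSS}, the initial value is not in $H^s$ for any $s>\frac N2$, and $e^{it\Delta}u_0$ is already unbounded. Here $e^{it\Delta}u_0$ is a Schwartz function for all $t$.

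\item Some cases remain open. We do not know whether Theorem~\ref{eThm3} holds for all $\alpha\le\frac14$ when $N=7,8$. We do not claim that $N_*(\alpha)$ is optimal, although for $\alpha\ge\frac12$ the range~\eqref{fPT} is nonempty as soon as $N<N_*(\alpha)-1$. Finally, we do not exclude weak solutions below the scaling.
\end{enumerate}
\end{rem}

The mechanism behind Theorem~\ref{eThm1} is as follows. Let $S$ be the unit sphere. Near $x_1$, the function $F(u_0)$ behaves like $F(|x|^2-1)$. An integration by parts in time in~\eqref{NLSi} gives, at high frequencies, the boundary term $\lambda e^{it\Delta}\Delta^{-1}F(u_0)$. Thus the sphere emits at time $0$ a free wave, which has amplitude $k^{-\alpha-4}$ at frequency $k$. This frequency travels at speed $2k$ and reaches the center at time $t=\frac1{2k}$, where focusing multiplies the amplitude by $k^{N/2}$. One therefore expects an oscillation of size $t^{\alpha+4-\frac N2}$ at the center, which explains the number $2\alpha+8$. The focusing of a spherical singularity by a linear flow is classical, see the work on the Pinsky phenomenon in~\cite{PinskyT,Taylor}. In our case the singularity is absent from $u_0$ and is created by the nonlinearity.

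The main task is to show that the rest of the solution does not cancel this wave, knowing only that the solution lies in some Lebesgue space. Following Kato~\cite{Kato}, Pecher~\cite{Pecher}, and Pineau and Taylor~\cite{PT}, we measure regularity in the time variable. Proposition~\ref{eNL} states that $F$ preserves time regularity of any order less than $\alpha+\frac32$, with a constant which involves only an $L^\infty_tL^r_x$ norm. That one can gain half a derivative over the H\"older regularity of $F$ goes back to~\cite{BM,Oswald,Kateb} for real-valued functions, and the use of this gain for~\eqref{NLS} is due to~\cite{PT}. We need a version with mixed norms and no a priori regularity, which we prove by comparing two time scales. We work with backward differences on a half-line $(-\infty,T)$, after continuing the solution to $t<0$ by its Taylor polynomial, so that no truncation is needed at time $T$. As in~\cite{BPSS}, the outcome is that the Duhamel remainder is smaller at the focus than the free wave. When $N<2\alpha+8$ the free wave is bounded, whatever the zero set of $u_0$, and the same estimates yield Theorem~\ref{eThm3} by a contraction argument.

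Section~\ref{sLin} contains the linear estimates and Section~\ref{sNL} the nonlinear estimate. In Section~\ref{sWave} we isolate and study the wave emitted at time $0$. The theorems are proved in Section~\ref{sProofs}, and three elementary lemmas are gathered in Appendix~\ref{sElem}.

\medskip\noindent{\bf Notation.}
The spaces $L^q$ and $H^s$ are complex valued and taken over $\R^N$, $q'$ is the conjugate exponent of $q$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. If $u\in L^\infty((0,T),L^2\cap L^r)$ with $r\ge\alpha+2$, then $F(u)$ is bounded in a Sobolev space of negative order. So~\eqref{NLSi} makes sense, and is equivalent to~\eqref{NLS} in the sense of distributions. We fix an integer $m\ge2\alpha+2$, and we write
\begin{equation*}
\delta_hf(t)=f(t)-f(t-h),\qquad \Duh f(t)=i\int_{-\infty}^te^{i(t-s)\Delta}f(s)\,ds .
\end{equation*}
The operator $\Duh$ is only applied to functions that vanish for $t<0$, and it commutes with $\delta_h$ for $h>0$. We use Strichartz's estimates, including the endpoint~\cite{KT}, in the following form. If $N\ge3$, $2\le b\le\frac{2N}{N-2}$ and $0<T\le1$, then $v=e^{it\Delta}\phi+\Duh f$ satisfies
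\begin{equation}\label{fStr}
\|v\|_{C([0,T],L^2)\cap L^2((0,T),L^b)}\le C\|\phi\|_{L^2}+C\|f\|_{L^2((0,T),L^2+L^{b'})}
\end{equation}
with $C$ independent of $T$.

\section{Frequency localized estimates for the linear Schr\"odinger equation}\label{sLin}

Let $\Ann$ be the set of smooth functions supported in the annulus $\{\frac12\le|\xi|\le2\}$. Note that $1-e^{i|\xi|^2}$ does not vanish on this annulus. Given $\psi\in\Ann$ and $k\ge2$, we denote by $\psi(D/k)$ the Fourier multiplier with symbol $\psi(\xi/k)$, and we set
\begin{equation*}
K_\psi(t,x)=(2\pi)^{-N}\int_{\R^N}e^{ix\cdot\xi-it|\xi|^2}\psi(\xi/k)\,d\xi,\qquad
\ell_\psi(t,f)=(K_\psi(t)*f)(0).
\end{equation*}
Thus $\ell_\psi(t,f)$ is the value of $e^{it\Delta}\psi(D/k)f$ at the origin. Constants may depend on $\psi$, but never on $k$. The two results of this section measure the focusing of a spherical singularity, and the size of a Duhamel term.

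\begin{prop}\label{eFoc}
Suppose $N\ge2$, $\alpha$ is not an even integer, and $u_0\in\Srn$ satisfies~\eqref{fS} with $S=\{|x|=1\}$. There exist $\psi_0\in\Ann$, $0<\eta\le\frac14$ and $c>0$ such that
\begin{equation*}
|\ell_{\psi_0}(t,F(u_0))|\ge ck^{\frac N2-\alpha-2}
\end{equation*}
whenever $k$ is sufficiently large and $|2kt-1|\le2\eta$.
\end{prop}

\begin{prop}\label{eDuh}
Let $\psi\in\Ann$, $0<T\le1$ and $I=(-\infty,T)$. Suppose $f$ vanishes for $t<0$.
\begin{enumerate}[{\rm (i)}]
\item Let $2\le b<\infty$, $0<\nu\le1$ and
\begin{equation}\label{fGam}
\gamma=\min\Bigl\{\frac1b,\ \nu\Bigl(1-\frac N2+\frac Nb\Bigr)+\frac{1-\nu}b\Bigr\}.
\end{equation}
If $kT\ge1$, then
\begin{equation*}
k\int_0^{1/k}|\ell_\psi(k^{-1-\nu},\Duh f(t))|\,dt\le Ck^{\frac{N-1}2-\gamma}(\log k)\|f\|_{L^2(I,L^2+L^{b'})}.
\end{equation*}
\item Let $\frac{2N}{N+1}\le\beta\le2$ and $h=k^{-2}$. If $f\in L^\infty(I,L^2\cap L^\infty)$, then
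\begin{equation*}
\|\psi(D/k)\Duh f\|_{L^\infty(I,L^\infty)}\le Ck^{-2}\|f\|_{L^\infty(I,L^\infty)}+Ck^{\frac N{\beta'}}(\log k)\|\delta_h^mf\|_{L^2(I,L^\beta)} .
\end{equation*}
\end{enumerate}
The constants are independent of $T$.
\end{prop}

Both propositions rest on the following standard properties of the kernel.

\begin{lem}\label{eKer}
For $t\ne0$ we have
\begin{equation}\label{fK1}
K_\psi(t,x)=(4\pi it)^{-\frac N2}e^{i\frac{|x|^2}{4t}}\,(e^{-i\varepsilon\Delta}\psi)\Bigl(\frac x{2kt}\Bigr),\qquad\varepsilon=\frac1{4k^2t}.
\end{equation}
For $t\in\R$, $1\le q\le\infty$ and $\rho=k^{-1}+k|t|$, we have
\begin{equation}\label{fK2}
|K_\psi(t,x)|\le C\Bigl(\frac k\rho\Bigr)^{\frac N2}\Bigl(1+\frac{|x|}\rho\Bigr)^{-N-1},\qquad
\|K_\psi(t)\|_{L^q}\le Ck^{\frac N2}\rho^{\frac Nq-\frac N2}.
\end{equation}
Moreover,
\begin{equation}\label{fK3}
\|\ell_\psi(\cdot,f)\|_{L^2(\R)}\le Ck^{\frac N2-1}\|f\|_{L^2}.
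\end{equation}
\end{lem}

\begin{proof}
Formula~\eqref{fK1} follows by completing the square in the phase. It implies~\eqref{fK2} when $k^2|t|\ge1$, since $e^{-i\varepsilon\Delta}\psi$ is bounded in $\Srn$ for $|\varepsilon|\le1$. When $k^2|t|\le1$, the functions $k^{-N}K_\psi(t,\cdot/k)$ are bounded in $\Srn$, which again gives~\eqref{fK2}. By scaling, it suffices to prove~\eqref{fK3} for $k=1$. In this case
\begin{equation*}
\ell_\psi(t,f)=c_N\int_{1/4}^4e^{-its}s^{\frac N2-1}\int_{|\omega|=1}(\psi\widehat f\,)(\sqrt s\,\omega)\,d\omega\,ds
\end{equation*}
and we apply Plancherel's formula in $t$ and the Cauchy--Schwarz inequality in $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{eFoc}$]
By~\eqref{fS}, we can write $u_0(y)=(|y|^2-1)v(y)$ on an open neighborhood $U\subset\{\frac34<|y|<\frac54\}$ of $x_1$, where $v$ is smooth and $v(x_1)\ne0$. Shrinking $U$, we may assume that
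\begin{equation}\label{fFoc1}
\Re\frac{F(v(y))}{F(v(x_1))}\ge\frac12\quad\text{for }y\in U.
\end{equation}
Then $F(v)$ is smooth on $U$, and $F(u_0)=F(|y|^2-1)F(v)$ there. We choose $\psi_0\ge0$ such that $y\mapsto\psi_0(-y)$ belongs to $C_c^\infty(U)$ and equals $1$ near $x_1$. If $\eta$ is small and $|2kt-1|\le2\eta$, then $y\mapsto\psi_0(-\frac y{2kt})$ is supported in a fixed compact subset of $U$ and equals $1$ on a fixed neighborhood of $x_1$.

For such $t$ we have $\varepsilon\le k^{-1}$ in~\eqref{fK1}. We fix an integer $M\ge\alpha+3$ and write
\begin{equation*}
e^{-i\varepsilon\Delta}\psi_0=\sum_{j<M}\frac{(-i\varepsilon\Delta)^j}{j!}\psi_0+O(k^{-M})\quad\text{in }L^\infty .
\end{equation*}
The sum is supported in the support of $\psi_0$, and $F(u_0)\in L^1$. Using polar coordinates and the variable $s=|y|^2-1$, we obtain
\begin{equation*}
\ell_{\psi_0}(t,F(u_0))=(4\pi it)^{-\frac N2}\Bigl(e^{\frac i{4t}}\int_\R e^{\frac{is}{4t}}F(s)B(s)\,ds+O(k^{-M})\Bigr).
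\end{equation*}
Here $B$ depends on $k$ and $t$, stays in a bounded subset of $C^\infty_c((-1,1))$, and satisfies
\begin{equation*}
B(0)=\frac12\int_{|y|=1}\psi_0\Bigl(-\frac y{2kt}\Bigr)F(v(y))\,dS(y)+O(k^{-1}).
\end{equation*}
By~\eqref{fFoc1}, $|B(0)|$ is bounded from below for large $k$. Since $\sin\frac{\pi\alpha}2\ne0$, the result follows from Lemma~\ref{eA3}.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{eDuh}$]
(i) For a suitable function $c(t)$ of modulus $1$, the integral to be estimated equals
\begin{equation*}
\int_0^{1/k}\!\!\int_{\R^N}f(s,y)\Theta_s(-y)\,dy\,ds,\qquad
\Theta_s=\int_s^{1/k}c(t)K_\psi(t-s+k^{-1-\nu})\,dt .
\end{equation*}
We split $\Theta_s$ into $O(\log k)$ pieces $\Theta_{s,\rho}$, according to the conditions $\frac\rho k\le t-s+k^{-1-\nu}<\frac{2\rho}k$, where $\rho=2^jk^{-\nu}\le2$ and $j\ge0$. The dual form of~\eqref{fK3}, and~\eqref{fK2}, give
\begin{equation*}
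\|\Theta_{s,\rho}\|_{L^2}\le Ck^{\frac N2-1}\rho\,(k\rho)^{-\frac12},\qquad
\|\Theta_{s,\rho}\|_{L^\infty}\le Ck^{\frac N2-1}\rho^{1-\frac N2}.
\end{equation*}
Since $k^{-1}\le\rho\le2$, H\"older's inequality yields
\begin{equation*}
\|\Theta_{s,\rho}\|_{L^2\cap L^b}\le Ck^{\frac N2-1}\rho^{1-\frac N2+\frac Nb}(k\rho)^{-\frac1b}\le Ck^{\frac N2-1-\gamma}.
\end{equation*}
For the last inequality, it suffices to consider the extreme values $\rho=k^{-\nu}$ and $\rho=2$. We sum over $\rho$ and apply the Cauchy--Schwarz inequality in $s\in(0,\frac1k)$.

(ii) Let $v=\Duh f$ and $\psi_1(\xi)=(1-e^{i|\xi|^2})^{-m}\psi(\xi)$, so that $\psi_1\in\Ann$. For $0\le j\le m$ we have
\begin{equation*}
v(t-jh)=e^{-ijh\Delta}v(t)-i\int_{t-jh}^te^{i(t-jh-s)\Delta}f(s)\,ds .
\end{equation*}
Moreover, $\psi_1(D/k)(1-e^{-ih\Delta})^m=\psi(D/k)$, and $\|K_{\psi_1}(s)\|_{L^1}\le C$ for $|s|\le mh$. Therefore
\begin{equation*}
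\|\psi(D/k)v(t)-\psi_1(D/k)\delta_h^mv(t)\|_{L^\infty}\le Ch\|f\|_{L^\infty(I,L^\infty)}.
\end{equation*}
Since $\delta_h^mv=\Duh\delta_h^mf$, we also have
\begin{equation*}
\|\psi_1(D/k)\delta_h^mv(t)\|_{L^\infty}\le\|K_{\psi_1}\|_{L^2((0,1),L^{\beta'})}\|\delta_h^mf\|_{L^2(I,L^\beta)}.
\end{equation*}
By~\eqref{fK2}, the norm of $K_{\psi_1}$ is at most $Ck^{N/\beta'}\log k$, because $0\le\frac N2-\frac N{\beta'}\le\frac12$.
\end{proof}

\section{A nonlinear estimate in the time variable}\label{sNL}

In this section, the exponent $a$ and the spaces $(E_0,E_1,E_2)$ are one of the following:
\begin{align}
&a\in\{1,2\},&&(\C,\ \C,\ \C);\label{fT1}\\
&a=2,&&(L^r+L^\infty,\ L^2\cap L^b,\ L^2+L^{b'}),\quad \alpha+2\le r\le\infty,\ \tfrac1b=\tfrac12-\tfrac\alpha{2r};\label{fT2}\\
&a=2,&&(L^2\cap L^\infty,\ L^2,\ L^\beta),\quad 1<\beta\le2,\ \tfrac1\beta\le\tfrac{1+\alpha}2.\label{fT3}
\end{align}
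In each case, the inequalities of H\"older and Minkowski give
\begin{gather}
\|\,|f|^\alpha g\|_{E_2}\le C\|f\|_{E_0}^\alpha\|g\|_{E_1}\label{fHol}\\
\Bigl(\int_0^1\|g_s\|_{E_2}^a\,ds\Bigr)^{\frac1a}\le C\|\Gamma\|_{E_2}\quad\text{where }\Gamma=\Bigl(\int_0^1|g_s|^a\,ds\Bigr)^{\frac1a}.\label{fMink}
\end{gather}
(In case~\eqref{fT2}, a decomposition $\Gamma=\Gamma_1+\Gamma_2$ induces the decomposition $g_s=g_s\Gamma_1/\Gamma+g_s\Gamma_2/\Gamma$.) Given $I=(-\infty,T)$ with $T\le\infty$, $\sigma>0$ and $h\ge0$, we set
\begin{equation}\label{fSemi}
[u]_{E,h}=\sup_{s>0}\,\max\{s,h\}^{-\sigma}\|\delta_s^mu\|_{L^a(I,E)},\qquad[u]_E=[u]_{E,0}.
\end{equation}
If $h>0$, then $[u]_{E,h}$ is finite for every $u\in L^a(I,E)$, and it increases to $[u]_E$ as $h\downarrow0$.

\begin{prop}\label{eNL}
Let $0<\sigma<\alpha+1+\frac1a$. There exists a constant $C$, independent of $T$ and of $h\ge0$, such that
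\begin{equation*}
[F(u)]_{E_2,h}\le C\|u\|_{L^\infty(I,E_0)}^\alpha[u]_{E_1,h}
\end{equation*}
for all $u\in L^\infty(I,E_0)\cap L^a(I,E_1)$.
\end{prop}

\begin{proof}
We may assume $h>0$. We set $M=\|u\|_{L^\infty(I,E_0)}$, $A=[u]_{E_1,h}$ and $Y=L^a(I,E_2)$. We must show that
\begin{equation}\label{fNL0}
\|\delta_s^mF(u)\|_Y\le CM^\alpha AH^\sigma\quad\text{for }H\ge h,\ 0<s\le H .
\end{equation}
Below, $H$ always satisfies $H\ge h$. We use repeatedly that the translations $g\mapsto g(\cdot-s)$, $s\ge0$, do not increase any of our norms on $I$.

\Step1 Regularization. Fix $\varphi\in C_c^\infty((0,1))$ with $\varphi\ge0$ and $\int\varphi=1$, and let
\begin{equation*}
S_Hu=u-\int_0^1\delta^m_{sH}u\;\varphi(s)\,ds,\qquad u^H=S_H^2u .
\end{equation*}
The operator $S_H$ is the convolution in time with $H^{-1}\varphi_1(\cdot/H)$, for some $\varphi_1\in C_c^\infty((0,m))$. We have $\|u-S_Hu\|_{L^a(I,E_1)}\le AH^\sigma$, so by~\eqref{fHol}
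\begin{equation}\label{fNL1}
\|F(u)-F(u^H)\|_Y\le CM^\alpha AH^\sigma .
\end{equation}
For $0\le j\le m$ we define, pointwise in $x$,
\begin{equation*}
\omega_j^H(t)=H^j\sup_{[t-mH,t]}|\partial_t^ju^H|,\qquad
d_j^H(t)=H^j\sup_{[t-mH,t]}|\partial_t^j(u^H-u^{2H})| .
\end{equation*}
Observe that $u^H-u^{2H}=(S_H+S_{2H})(S_H-S_{2H})u$, and that the supremum of $|g|$ over $[t-mH,t]$ is at most the mean value of $|g|+mH|\partial_tg|$ over this interval. Hence
\begin{equation}\label{fNL2}
\begin{gathered}
\|\omega_j^H\|_{L^\infty(I,E_0)}+\|d_j^H\|_{L^\infty(I,E_0)}\le CM,\\
\|\omega_j^H\|_{L^a(I,E_1)}\le C\|u\|_{L^a(I,E_1)},\qquad\|d_j^H\|_{L^a(I,E_1)}\le CAH^\sigma .
\end{gathered}
\end{equation}
Let $\Phi$ be the function defined in~\eqref{fPhi}, and set
\begin{equation*}
z^H=\Phi(u^H,H\partial_tu^H),\qquad\theta_j=\min\Bigl\{\alpha+1,\frac mj\Bigr\}.
\end{equation*}
By Lemma~\ref{eA1}, for $0<s\le H$,
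\begin{equation}\label{fNL3}
|\delta_s^mF(u^H)|\le C(z^H)^{\alpha+1}+C\sum_{j=2}^m(\omega_0^H)^{\alpha+1-\theta_j}(\omega_j^H)^{\theta_j}.
\end{equation}

\Step2 The derivatives of order $j\ge2$. Fix $2\le j\le m$ and let $\theta=\theta_j$. Then $1\le\theta\le\alpha+1$ and $j\theta\ge2\alpha+2>\sigma$. For fixed $H$, the functional
\begin{equation*}
\pi(g)=\|(\omega_0^H)^{\alpha+1-\theta}|g|^\theta\|_Y^{1/\theta}
\end{equation*}
is a seminorm, because it is homogeneous and $\pi^\theta$ is convex. Moreover, $\pi(g)^\theta\le\|(\omega_0^H+|g|)^\alpha g\|_Y$. We iterate the inequality $\omega_j^H\le d_j^H+2^{-j}\omega_j^{2H}$ and use~\eqref{fHol} and~\eqref{fNL2}. The remainder tends to $0$, and we obtain
\begin{equation}\label{fNL4}
\pi(\omega_j^H)\le C\sum_{l\ge0}2^{-lj}\bigl(M^\alpha A(2^lH)^\sigma\bigr)^{\frac1\theta}\le C(M^\alpha AH^\sigma)^{\frac1\theta}.
\end{equation}

\Step3 The first derivative. We introduce the norm $\tn g=\|\,|g|^{\alpha+1}\|_Y^{1/(\alpha+1)}$, and we set
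\begin{equation*}
p=a(\alpha+1),\qquad\mu=\frac\sigma{\alpha+1},\qquad B=(M^\alpha A)^{\frac1{\alpha+1}}.
\end{equation*}
The assumption on $\sigma$ means that $\mu<1+\frac1p$. Let $L\ge2$ be a power of $2$, and $H'=LH$. We compare $u^H$ with the affine approximations of $u^{H'}$. For $0\le s\le1$, let
\begin{equation*}
\Phi_s=\Phi\bigl(u^{H'}+sH'\partial_tu^{H'},\ L^{-1}H'\partial_tu^{H'}\bigr).
\end{equation*}
Since $\Phi$ is $1$-Lipschitz in each variable, Taylor's formula gives
\begin{equation*}
z^H(t)\le\Phi_s(t-sH')+e(t),\qquad e=2\omega_2^{H'}+\sum_{1\le2^l<L}\bigl(d_0^{2^lH}+d_1^{2^lH}\bigr).
\end{equation*}
By~\eqref{fHol}, \eqref{fNL2} and~\eqref{fNL4} (note that $\theta_2=\alpha+1$), we have $\tn e\le C_LBH^\mu$. Therefore $\tn{z^H}\le\tn{\Phi_s}+C_LBH^\mu$ for every $s\in[0,1]$. On the other hand, \eqref{fMink} and Lemma~\ref{eA2} yield
\begin{equation*}
\Bigl(\int_0^1\tn{\Phi_s}^p\,ds\Bigr)^{\frac1p}\le C\,\tn{\Bigl(\int_0^1\Phi_s^p\,ds\Bigr)^{\frac1p}}\le C_0L^{-1-\frac1p}\tn{z^{H'}}
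\end{equation*}
where $C_0$ does not depend on $L$. It follows that
\begin{equation*}
H^{-\mu}\tn{z^H}\le C_0L^{\mu-1-\frac1p}(H')^{-\mu}\tn{z^{H'}}+C_LB .
\end{equation*}
We fix $L$ so large that $C_0L^{\mu-1-\frac1p}\le\frac12$. The supremum of the left-hand side over $H\ge h$ is finite by~\eqref{fNL2}, since $z^H\le\omega_1^H$. We deduce that $\tn{z^H}\le2C_LBH^\mu$. Together with~\eqref{fNL1}, \eqref{fNL3} and~\eqref{fNL4}, this proves~\eqref{fNL0}.
\end{proof}

\begin{rem}\label{eRem2}
Let $u_0\in\Srn$, $1\le j\le N$, and let $x'$ denote the variables other than $x_j$. We apply the scalar case~\eqref{fT1} to the function $x_j\mapsto u_0(x)$. Denoting by $\delta_{s,j}$ the difference of step $s$ in $x_j$, we obtain for $a\in\{1,2\}$
\begin{equation}\label{fLine}
\|\delta^m_{s,j}F(u_0)\|_{L^a(dx_j)}\le Cs^\mu\langle x'\rangle^{-N}\quad\text{if }0<\mu<\alpha+1+\tfrac1a .
\end{equation}
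Taking $a=2$, we see in particular that $F(u_0)\in H^\mu$ for all $\mu<\alpha+\frac32$.
\end{rem}

\section{The wave emitted at time zero}\label{sWave}

From now on, $a=2$ in~\eqref{fSemi}, and $\sigma$ satisfies
\begin{equation}\label{fSig}
\frac32<\sigma<\min\Bigl\{\alpha+\frac32,\ \frac\alpha2+\frac74\Bigr\}.
\end{equation}
We let $n$ be the integer part of $\sigma-\frac12$, so that
\begin{equation}\label{fn}
1\le n\le\sigma-\frac12<\min\Bigl\{n+1,\ \alpha+1,\ \frac{\alpha+3}2\Bigr\},\qquad\sigma<m .
\end{equation}
Given $u_0\in\Srn$, we define the formal Taylor coefficients of $u$ and of $F(u)$ by $P_0=u_0$ and
\begin{align*}
Q_j&=\frac1{j!}\,\partial_t^jF(P_0+tP_1+\dots+t^jP_j)\big|_{t=0}&&(0\le j\le n)\\
P_{j+1}&=\frac i{j+1}(\Delta P_j+\lambda Q_j)&&(0\le j<n).
\end{align*}
(This is justified in Lemma~\ref{eTay}.) We then set
\begin{equation*}
P=\sum_{j=0}^nt^jP_j,\qquad Q=\sum_{j=0}^nt^jQ_j,\qquad g=\Delta P_n+\lambda Q_n,\qquad\zeta=\Duh(1_{\{t>0\}}t^ng)
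\end{equation*}
and we note that
\begin{equation}\label{fPeq}
iP_t+\Delta P+\lambda Q=t^ng .
\end{equation}
The function $\zeta$ is the wave described in the introduction. It has the following properties.

\begin{prop}\label{eWave}
Let $u_0\in\Srn$ and $I=(-\infty,1)$.
\begin{enumerate}[{\rm (i)}]
\item We have $\zeta\in C(\overline I,H^1)$ and $[\zeta]_{L^2}<\infty$. If $N\ge3$, then $[\zeta]_{L^b}<\infty$ for all $2\le b\le\frac{2N}{N-2}$.
\item If $N<2\alpha+8$, then $\zeta\in C(\overline I,L^\infty)$.
\item Suppose $\lambda\ne0$ and the assumptions of Proposition~$\ref{eFoc}$ hold. Let $\eta$ be as in that proposition, and $J_k=\{t;\,|2kt-1|\le\eta\}$. There exist $\psi\in\Ann$ and $c>0$ such that, for every $0<\nu\le1$ and all sufficiently large $k$,
\begin{equation*}
k\int_{J_k}|\ell_\psi(k^{-1-\nu},\delta^m_h\zeta(t))|\,dt\ge ck^{\frac N2-\alpha-4}\quad\text{where }h=k^{-2}.
\end{equation*}
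\end{enumerate}
\end{prop}

We begin with the regularity of the coefficients. For $\mu>0$, let $\Hol^\mu$ be the set of functions which decay faster than every power of $|x|$ and belong to the H\"older space $C^{\mu'}(\R^N)$ for all $0<\mu'<\mu$. By interpolation, their H\"older norms on unit balls also decay faster than every power. Hence $\Hol^\mu$ is an algebra, $\Hol^\mu\subset H^{\mu'}$ for $\mu'<\mu$, and $\Delta$ maps $\Hol^\mu$ to $\Hol^{\mu-2}$ if $\mu>2$.

\begin{lem}\label{eTay}
For $0\le j\le n$ we have $P_j\in\Hol^{\alpha+3-2j}$ and $Q_j\in\Hol^{\mu_j}$, where $\mu_j=\min\{\alpha+1-j,\alpha+3-2j\}$. Moreover,
\begin{equation}\label{fTay1}
|F(P)-Q|\le C|t|^{\sigma-\frac12}\langle x\rangle^{-N}\quad\text{for }|t|\le1
\end{equation}
and
\begin{equation}\label{fTay2}
g=\frac\lambda{n!}(i\Delta)^nF(u_0)+g_1,\qquad g_1\in H^{\mu-2n-2}\text{ for all }\mu<\alpha+4 .
\end{equation}
In particular, $g\in H^{2\sigma-2n-2}$.
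\end{lem}

\begin{proof}
For $l\le n$, the derivative $D^lF$ (in the real sense) is homogeneous of degree $\alpha+1-l>0$ and smooth away from $0$. Thus $D^lF(u_0)\in\Hol^{\alpha+1-l}$. The coefficient $Q_j$ is a linear combination of terms $D^lF(u_0)(P_{j_1},\dots,P_{j_l})$ with $j_1,\dots,j_l\ge1$ and $j_1+\dots+j_l=j$. The first assertion follows by induction on $j$, all the indices being positive by~\eqref{fn}.

Next, $D^nF$ is locally H\"older continuous of order $\min\{1,\alpha+1-n\}$, and the $P_j$ decay rapidly. So~\eqref{fTay1} follows from Taylor's formula and~\eqref{fn}.

Finally, the recursion defining $P_j$ gives
\begin{equation*}
n!\,g=(i\Delta)^n\Delta u_0+\lambda\sum_{j=0}^nj!\,(i\Delta)^{n-j}Q_j .
\end{equation*}
Since $Q_0=F(u_0)$ and $\mu_j\ge\alpha+2-2j$ for $j\ge1$, we obtain~\eqref{fTay2}. The last assertion follows from Remark~\ref{eRem2}, because $2\sigma-2<\alpha+\frac32$.
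\end{proof}

\begin{proof}[Proof of Proposition~$\ref{eWave}$]
For $t\ge0$ we have, in the sense of Fourier multipliers,
\begin{equation}\label{fW1}
\zeta(t)=i\int_0^te^{i(t-s)\Delta}s^ng\,ds=i\,n!\,(i\Delta)^{-n-1}\Bigl(e^{it\Delta}-\sum_{j=0}^n\frac{(it\Delta)^j}{j!}\Bigr)g .
\end{equation}
Since $m>n$, it follows that for $t\ge mh$
\begin{equation}\label{fW2}
\delta_h^m\zeta(t)=e^{it\Delta}\phi_h,\qquad\phi_h=i\,n!\,(1-e^{-ih\Delta})^m(i\Delta)^{-n-1}g .
\end{equation}

(i) The multiplier in~\eqref{fW1} is bounded by $Ct^{n+1}(1+t|\xi|^2)^{-1}$. For $0\le t\le1$ we have $1+t|\xi|^2\ge(t\langle\xi\rangle^2)^{n+\frac32-\sigma}$, because $0<n+\frac32-\sigma\le1$. Hence
\begin{equation}\label{fW3}
\|\zeta(t)\|_{H^1}\le Ct^{\sigma-\frac12}\|g\|_{H^{2\sigma-2n-2}}
\end{equation}
and $\zeta\in C(\overline I,H^1)$ by dominated convergence. We now estimate $\delta_h^m\zeta$ in $L^2(I,L^b)$. By~\eqref{fW3} and Sobolev's embedding, the times $t<mh$ contribute at most $Ch^\sigma$. If $mh<1$, then
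\begin{equation*}
|1-e^{ih|\xi|^2}|^m|\xi|^{-2n-2}\le Ch^\sigma\langle\xi\rangle^{2\sigma-2n-2}
\end{equation*}
so that $\|\phi_h\|_{L^2}\le Ch^\sigma$. The times $t\ge mh$ therefore also contribute at most $Ch^\sigma$, by~\eqref{fW2} and, if $b>2$, by~\eqref{fStr}.

(ii) For every $\psi\in\Ann$, the function $\psi(D/k)\zeta$ is continuous with values in $L^\infty$, and so is the low frequency part of $\zeta$. By a Littlewood--Paley decomposition, it suffices to find $\varepsilon>0$ such that
\begin{equation*}
\|\psi(D/k)\zeta(t)\|_{L^\infty}\le Ck^{-\varepsilon}\quad\text{for }0\le t\le1 .
\end{equation*}
We use~\eqref{fW1}. The terms $\psi(D/k)\Delta^{j-n-1}g$ with $j\le n$ satisfy such a bound, since $P_n$ is H\"older continuous and $Q_n$ is bounded. By~\eqref{fTay2} and Bernstein's inequality, the term $\psi(D/k)e^{it\Delta}\Delta^{-n-1}g_1$ is $O(k^{\frac N2-\mu})$ for every $\mu<\alpha+4$, which is acceptable.

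It remains to consider $\psi(D/k)e^{it\Delta}\Delta^{-1}F(u_0)$. The functions $1-e^{-i\xi_j}$, $1\le j\le N$, have no common zero in the annulus. So we can write
\begin{equation*}
-|\xi|^{-2}\psi(\xi)=\sum_{j=1}^N\psi_j(\xi)(1-e^{-i\xi_j})^m
\end{equation*}
with $\psi_j\in\Ann$, and then
\begin{equation*}
\psi(D/k)e^{it\Delta}\Delta^{-1}F(u_0)=k^{-2}\sum_{j=1}^NK_{\psi_j}(t)*f_j,\qquad f_j=\delta^m_{1/k,j}F(u_0).
\end{equation*}
Let $2<\mu<\alpha+4$. By~\eqref{fLine} with $a=1$, $f_j$ is $O(k^{2-\mu})$ both in $L^1$ and in $L^\infty_{x'}L^1_{x_j}$. Let $\rho=k^{-1}+kt$. It follows from~\eqref{fK2} that
\begin{align*}
&\|K_{\psi_j}(t)\|_{L^\infty}\le Ck^{\frac N2}&&\text{if }\rho\ge1\\
&\|K_{\psi_j}(t)\|_{L^1_{x'}L^\infty_{x_j}}\le Ck^{\frac N2}\rho^{\frac N2-1}\le Ck^{\max\{\frac N2,1\}}&&\text{if }\rho\le1 .
\end{align*}
In both cases we obtain the bound $Ck^{\max\{\frac N2,1\}-\mu}$. The exponent is negative when $\mu$ is close to $\alpha+4$.

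(iii) Let $\psi_0$ be given by Proposition~\ref{eFoc}, and let $\psi(\xi)=-|\xi|^2(1-e^{i|\xi|^2})^{-m}\psi_0(\xi)$. Given $t\in J_k$, set $\tau=t+k^{-1-\nu}$. If $k$ is large, then $t\ge mh$ and $|2k\tau-1|\le2\eta$. We deduce from~\eqref{fW2} and~\eqref{fTay2} that
\begin{equation*}
\ell_\psi(k^{-1-\nu},\delta_h^m\zeta(t))=\ell_\psi(\tau,\phi_h)=\lambda k^{-2}\ell_{\psi_0}(\tau,F(u_0))+\ell_\psi(\tau,\phi')
\end{equation*}
where $\phi'$ is the contribution of $g_1$ to $\phi_h$, restricted to the frequencies $\frac k2\le|\xi|\le2k$. The modulus of the first term is at least $c|\lambda|k^{\frac N2-\alpha-4}$. Moreover, $\|\phi'\|_{L^2}\le Ck^{-\alpha-\frac{15}4}$ by~\eqref{fTay2}, so that~\eqref{fK3} yields
\begin{equation*}
k\int_{J_k}|\ell_\psi(\tau,\phi')|\,dt\le Ck^{\frac12}k^{\frac N2-1}\|\phi'\|_{L^2}\le Ck^{\frac N2-\alpha-4-\frac14}.
\end{equation*}
This proves (iii).
\end{proof}

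We end this section by rewriting equation~\eqref{NLSi}. Fix $\chi\in C^\infty(\R)$ such that $\chi(t)=0$ for $t\le-2$ and $\chi(t)=1$ for $t\ge-1$. Let $0<T\le1$ and $I=(-\infty,T)$. \emph{From now on, every function $u$ defined on $(0,T)$ is extended to $I$ by setting $u=\chi P$ for $t<0$.} We define
\begin{equation*}
G(u)=1_{\{t>0\}}(F(u)-Q).
\end{equation*}
By~\eqref{fPeq}, equation~\eqref{NLSi} is equivalent to
\begin{equation}\label{fEq}
u=\chi P+\zeta+\lambda\Duh G(u)\quad\text{on }I .
\end{equation}

\begin{lem}\label{eG}
Let $(E_0,E_1,E_2)$ be as in~\eqref{fT2} or~\eqref{fT3}. If $u\in L^\infty(I,E_0)\cap L^2(I,E_1)$ and $h\ge0$, then
\begin{equation*}
[G(u)]_{E_2,h}\le C_1\|u\|^\alpha_{L^\infty(I,E_0)}[u]_{E_1,h}+C_2 .
\end{equation*}
The constants are independent of $u$, $h$ and $T$, and $C_1$ is independent of $u_0$.
\end{lem}

\begin{proof}
We have $G(u)=F(u)-\widetilde Q$, where $\widetilde Q=Q$ for $t>0$ and $\widetilde Q=F(\chi P)$ for $t<0$. In view of Proposition~\ref{eNL}, we need only show that $\|\delta^m_s\widetilde Q\|_{L^2((0,T),E_2)}\le Cs^\sigma$, because $\delta_s^mG(u)$ vanishes for $t<0$. This is clear if $ms\ge1$. If $ms\le1$, we note that $\delta_s^m\widetilde Q=\delta_s^m(\widetilde Q-Q)$. This function vanishes for $t>ms$, and by~\eqref{fTay1} it is bounded by $Cs^{\sigma-\frac12}\langle x\rangle^{-N}$ for $0<t<ms$.
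\end{proof}

\section{Proofs of Theorems~\ref{eThm1}, \ref{eThm2} and~\ref{eThm3}}\label{sProofs}

Theorems~\ref{eThm1} and~\ref{eThm2} are consequences of the following quantitative result.

\begin{prop}\label{eMain}
Suppose $N\ge3$, $\alpha$ is not an even integer and $\lambda\ne0$. Let $\max\{\frac{N\alpha}2,\alpha+2\}\le r\le\infty$ and $0<\nu\le1$ satisfy
\begin{equation}\label{fCond}
\nu\Bigl(1-\frac{N\alpha}{2r}\Bigr)+(1-\nu)\Bigl(\frac12-\frac\alpha{2r}\Bigr)>\max\Bigl\{0,\frac12-\alpha\Bigr\}.
\end{equation}
There exists $\varepsilon_0=\varepsilon_0(N,\alpha,\lambda,r,\nu)>0$ with the following property. Let $u_0\in\Srn$ satisfy~\eqref{fS}, and let $u\in L^\infty((0,T),L^2\cap L^r)$ be a solution of~\eqref{NLSi} such that $\|u-u_0\|_{L^\infty((0,T),L^r)}\le\varepsilon_0$. Then for every $2\le q\le\infty$,
\begin{equation}\label{fLow}
\limsup_{t\downarrow0}\,t^{\nu(\frac N2-\frac Nq)-\alpha-4}\|u(t)-u_0\|_{L^q}>0 .
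\end{equation}
\end{prop}

\begin{proof}
We use the spaces~\eqref{fT2}. The assumptions on $r$ imply $2\le b\le\min\{r,\frac{2N}{N-2}\}$. Thus $u\in L^\infty((0,T),E_1)$ and $F(u)\in L^\infty((0,T),E_2)$, and so $u\in C([0,T],L^2)$ by~\eqref{fStr}. Let $\gamma$ be defined by~\eqref{fGam}. It follows from~\eqref{fCond} that $\gamma>\max\{0,\frac12-\alpha\}$. We can therefore fix $\sigma$ which satisfies~\eqref{fSig} and
\begin{equation}\label{fM1}
2\sigma+\gamma>\alpha+\frac72 .
\end{equation}

\Step1 Regularity in time. We claim that, after possibly decreasing $T$,
\begin{equation}\label{fM2}
[G(u)]_{E_2}<\infty .
\end{equation}
This property is invariant under the scaling $u\mapsto d^{2/\alpha}u(d^2t,dx)$, which acts in the same way on $P$. Since $r\ge\frac{N\alpha}2$, this scaling does not increase the $L^r$ norm when $d\le1$. Moreover, the rescaled polynomial $P$ tends to $0$ uniformly for $|t|\le2$ as $d\downarrow0$. Choosing $d$ small, we may thus assume that $T=1$ and $\|u\|_{L^\infty(I,E_0)}\le2\varepsilon_0$.

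We have $[\chi P+\zeta]_{E_1}<\infty$ by Proposition~\ref{eWave}~(i). So we deduce from~\eqref{fEq}, \eqref{fStr} and Lemma~\ref{eG} that, for all $h>0$,
\begin{equation*}
[u]_{E_1,h}\le[\chi P+\zeta]_{E_1}+C[G(u)]_{E_2,h}\le C_3+C_4\varepsilon_0^\alpha[u]_{E_1,h}.
\end{equation*}
Here $C_3$ and $C_4$ are independent of $h$, and $C_4$ is independent of $u$ and $u_0$. We choose $\varepsilon_0$ such that $C_4\varepsilon_0^\alpha\le\frac12$. Since $[u]_{E_1,h}$ is finite, we obtain $[u]_{E_1,h}\le2C_3$. Letting $h\downarrow0$ and applying Lemma~\ref{eG} once more, we obtain~\eqref{fM2}.

\Step2 The focus. The smallness assumption is no longer needed. After a translation and another scaling, we may assume that $S$ is the unit sphere, and that~\eqref{fM2} holds for some $T\le1$. Let $\psi$ and $J_k$ be as in Proposition~\ref{eWave}~(iii), let $k$ be large, and $h=k^{-2}$. For $t\in J_k$, the interval $[t-mh,t]$ is contained in $[\frac1{4k},\frac1k]$. Since $\delta_h^m$ annihilates $P$ and $u_0$, equation~\eqref{fEq} gives
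\begin{equation*}
\delta_h^m\zeta(t)=\delta_h^m(u-u_0)(t)-\lambda\,\Duh\bigl(\delta_h^mG(u)\bigr)(t).
\end{equation*}
We apply $\ell_\psi(k^{-1-\nu},\cdot)$, take the modulus, integrate over $J_k$ and multiply by $k$. The left-hand side is bounded from below by Proposition~\ref{eWave}~(iii). For the first term on the right we use the bound
\begin{equation*}
\|K_\psi(k^{-1-\nu})\|_{L^{q'}}\le Ck^{\frac N2-\nu(\frac N2-\frac Nq)}
\end{equation*}
which follows from~\eqref{fK2}. For the second term we use Proposition~\ref{eDuh}~(i) and~\eqref{fM2}. We obtain
\begin{equation*}
ck^{\frac N2-\alpha-4}\le Ck^{\frac N2-\nu(\frac N2-\frac Nq)}\sup_{\frac1{4k}\le t\le\frac1k}\|u(t)-u_0\|_{L^q}+Ck^{\frac{N-1}2-\gamma-2\sigma}\log k .
\end{equation*}
By~\eqref{fM1}, the last term is $o(k^{\frac N2-\alpha-4})$ as $k\to\infty$, and~\eqref{fLow} follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{eThm1}$]
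Suppose $(r,\nu)$ satisfies the assumptions of Proposition~\ref{eMain} and
\begin{equation}\label{fCond2}
\nu\Bigl(\frac N2-\frac Nr\Bigr)\ge\alpha+4 .
\end{equation}
Then there is no solution in $C([0,T],L^2\cap L^r)$. Indeed, such a solution would satisfy the smallness assumption on a shorter time interval, and~\eqref{fLow} with $q=r$ would contradict its continuity at $t=0$. It remains to choose $(r,\nu)$.

For (i), we take $r=\infty$ and $\nu=1$.

For (ii), we take $\nu=1$ and $r<\infty$ sufficiently large. A solution which belongs to $L^\infty((0,T),L^2\cap L^\infty)$ is in $C([0,T],L^2)$ by~\eqref{NLSi}, hence in $C([0,T],L^r)$.

For (iii), note that $\frac{N\alpha}2>\alpha+2$. By H\"older's inequality, it suffices to consider $r=\frac{N\alpha}2$. Conditions~\eqref{fCond} and~\eqref{fCond2} then read
\begin{equation*}
(1-\nu)\Bigl(\frac12-\frac1N\Bigr)>\max\Bigl\{0,\frac12-\alpha\Bigr\},\qquad\nu s_c\ge\alpha+4 .
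\end{equation*}
If $\alpha\ge\frac12$, then $N>N_*(\alpha)$ means that $s_c>\alpha+4$, and we take $\nu<1$ close to $1$. If $\alpha<\frac12$, it means that $\alpha s_c>\alpha+4$, and we take $\nu=\alpha$. The first condition then reduces to $N\alpha>2(1-\alpha)$, which holds.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{eThm2}$]
In cases (ii) and (iii) of the preceding proof, $(r,\nu)$ can be chosen so that inequality~\eqref{fCond2} is strict. Fix such a pair. For $j\ge1$, let $A_j$ be the set of $u_0\in\Srn$ for which~\eqref{NLSi} has a solution on $(0,\frac1j)$ with
\begin{equation*}
\|u-u_0\|_{L^\infty((0,1/j),L^2\cap L^r)}\le\varepsilon_0 .
\end{equation*}
Every initial value that has a solution in $C([0,T],L^2\cap L^r)$ for some $T>0$ belongs to one of the $A_j$. By Baire's theorem, it suffices to show that $A_j$ is closed, that its complement is dense in $\Srn$, and that $\Nv\setminus A_j$ is dense in $\Nv$. Note that no element of $A_j$ satisfies~\eqref{fS}, by~\eqref{fLow} with $q=r$.

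We first show that $A_j$ is closed. Let $u_0,v_0\in A_j$, let $u,v$ be corresponding solutions, and let $b$ be as in~\eqref{fT2}. We have
\begin{equation*}
|F(u)-F(v)|\le C\bigl(|u-u_0|^\alpha+|v-v_0|^\alpha+R^\alpha\bigr)|u-v|
\end{equation*}
where $R=\|u_0\|_{L^\infty}+\|v_0\|_{L^\infty}$. By~\eqref{fStr}, $w=u-v$ satisfies for $0<t\le\frac1j$
\begin{equation*}
\|w(t)\|_{L^2}+\|w\|_{L^2((0,t),L^b)}\le C\|w(0)\|_{L^2}+C\varepsilon_0^\alpha\|w\|_{L^2((0,t),L^b)}+CR^\alpha\|w\|_{L^2((0,t),L^2)} .
\end{equation*}
We may assume that $\varepsilon_0$ was chosen so that $C\varepsilon_0^\alpha\le\frac12$. Consider now a sequence in $A_j$ that converges in $\Srn$. By Gronwall's lemma, the corresponding solutions converge in $C([0,\frac1j],L^2)\cap L^2((0,\frac1j),L^b)$. The limit solves~\eqref{NLSi} by~\eqref{fHol} and~\eqref{fStr}, and it satisfies the required bound by Fatou's lemma. Thus $A_j$ is closed.

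Next, let $\varphi\in C_c^\infty(\R^N)$ satisfy $0\le\varphi\le1$ and $\varphi=1$ near the unit sphere. For $0\le\varepsilon\le1$, set
\begin{equation*}
\Lambda_\varepsilon(x)=1-(1-\varepsilon)\varphi(x)+i(|x|^2-1)\varphi(x).
\end{equation*}
Let $f\in\Nv$, and let $O$ be an open neighborhood of $f$ in $\Srn$. If $|x_0|$ is large, then $f\Lambda_0(\cdot-x_0)$ belongs to $O$. This function satisfies~\eqref{fS}, so it lies in the open set $O\setminus A_j$. For small $\varepsilon>0$, the function $f\Lambda_\varepsilon(\cdot-x_0)$ still lies in $O\setminus A_j$, and it belongs to $\Nv$ because $\Re\Lambda_\varepsilon\ge\varepsilon$. Hence $\Nv\setminus A_j$ is dense in $\Nv$.

Finally, if $f\in C_c^\infty(\R^N)$ and $|x_0|$ is large, then $f+\varepsilon(|x-x_0|^2-1)\varphi(x-x_0)$ satisfies~\eqref{fS} for all $\varepsilon>0$. Hence the complement of $A_j$ is dense in $\Srn$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{eThm3}$]
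We first choose $\sigma$ satisfying~\eqref{fSig} and $\beta$ satisfying~\eqref{fT3}, such that
\begin{equation}\label{fE1}
\frac{2N}{N+1}\le\beta\le2,\qquad\frac N{\beta'}<2\sigma .
\end{equation}
If $N\le6$, we take $\beta=2$ and any $\sigma$. If $N\ge7$, we take $\beta=\frac{2N}{N+1}$. In this case our assumptions imply $\alpha>\frac14$, and even $\alpha>\frac12$ if $N\ge9$. So $N\alpha\ge1$, which gives~\eqref{fT3}, and
\begin{equation*}
\frac N{\beta'}=\frac{N-1}2<\min\Bigl\{2\alpha+3,\alpha+\frac72\Bigr\}
\end{equation*}
which allows us to choose $\sigma$.

Let $0<T\le1$ and $I=(-\infty,T)$. Let $\mathcal E$ be the set of $w\in C(\overline I,L^2)$ that vanish for $t\le0$ and satisfy
\begin{equation*}
\|w\|_{L^\infty(I,L^2\cap L^\infty)}\le1,\qquad[w]_{L^2}\le1 .
\end{equation*}
This set is complete for the distance of $L^\infty(I,L^2)$. Given $w\in\mathcal E$, we set
\begin{equation*}
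u=\chi P+\zeta+w,\qquad\Psi w=\lambda\Duh G(u).
\end{equation*}
By Proposition~\ref{eWave}~(i) and~(ii), $\|u\|_{L^\infty(I,L^2\cap L^\infty)}+[u]_{L^2}\le C$. Here and below, $C$ is independent of $w$ and $T$. Lemma~\ref{eG} then gives
\begin{equation*}
\|G(u)\|_{L^\infty(I,L^2\cap L^\infty)}+[G(u)]_{L^2}+[G(u)]_{L^\beta}\le C .
\end{equation*}
Since $e^{it\Delta}$ is an isometry of $L^2$, it follows that
\begin{equation}\label{fE2}
\|\Psi w\|_{L^\infty(I,L^2)}+[\Psi w]_{L^2}\le CT .
\end{equation}
Let $\psi\in\Ann$. We estimate $\psi(D/k)\Psi w$ both by~\eqref{fE2} and Bernstein's inequality, and by Proposition~\ref{eDuh}~(ii). This yields
\begin{equation*}
\|\psi(D/k)\Psi w\|_{L^\infty(I,L^\infty)}\le C\min\bigl\{k^{\frac N2}T,\ k^{-2}+k^{\frac N{\beta'}-2\sigma}\log k\bigr\}.
\end{equation*}
By~\eqref{fE1}, the Littlewood--Paley series of $\Psi w$ converges uniformly. Hence $\Psi w\in C(\overline I,L^\infty)$, and $\|\Psi w\|_{L^\infty(I,L^\infty)}\to0$ as $T\downarrow0$, uniformly in $w\in\mathcal E$. Thus $\Psi$ maps $\mathcal E$ to itself when $T$ is small.

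Since $F$ is Lipschitz on bounded sets, $\Psi$ has Lipschitz constant at most $CT$ for the distance of $L^\infty(I,L^2)$. So it has a fixed point $w$ if $T$ is small. The corresponding $u$ belongs to $C([0,T],L^2\cap L^\infty)$ and solves~\eqref{fEq}, hence~\eqref{NLSi}. Uniqueness follows from Gronwall's lemma in $L^2$.
\end{proof}

\appendix
\section{Three elementary lemmas}\label{sElem}

For $x,y\in\C$, we set
\begin{equation}\label{fPhi}
\Phi(x,y)=\frac{|y|^2}{|x|+|y|},\qquad\Phi(0,0)=0 .
\end{equation}
This function is $1$-Lipschitz in each variable, and $\Phi(x,y)\le|y|$. Recall that $m\ge2\alpha+2$ and $\theta_j=\min\{\alpha+1,\frac mj\}$ for $2\le j\le m$. In particular, $\theta_2=\alpha+1$.

\begin{lem}\label{eA1}
Let $f\in C^m([t-mH,t],\C)$ and $\omega_j=H^j\sup|f^{(j)}|$. For $0<s\le H$,
\begin{equation*}
|\delta_s^m(F\circ f)(t)|\le C\,\Phi(f(t),Hf'(t))^{\alpha+1}+C\sum_{j=2}^m\omega_0^{\alpha+1-\theta_j}\omega_j^{\theta_j}
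\end{equation*}
where $C$ depends only on $\alpha$ and $m$.
\end{lem}

\begin{proof}
Let $x=|f(t)|$, $y=H|f'(t)|$, and let $X$ be the left-hand side. We have
\begin{equation*}
\omega_0\le x+m\omega_1,\qquad\omega_1\le y+m\omega_2,\qquad X\le2^m\omega_0^{\alpha+1}.
\end{equation*}
Suppose first $x\le2m\omega_1$, so that $\omega_0\le C(y+\omega_2)$. If $y\le\omega_2$, then $\omega_0\le C\omega_2$. Otherwise $x\le\omega_0\le Cy$, which implies $\omega_0\le C\Phi(x,y)$. In both cases the result follows.

Suppose now $x>2m\omega_1$. Then $\frac x2\le|f|\le\frac{3x}2$ on the whole interval. Since $|D^lF(z)|\le C|z|^{\alpha+1-l}$, Fa\`a di Bruno's formula gives
\begin{equation*}
X\le H^m\sup|(F\circ f)^{(m)}|\le C\omega_0^{\alpha+1}\max_{1\le j\le m}\Bigl(\frac{\omega_j}{\omega_0}\Bigr)^{\frac mj}.
\end{equation*}
Because $X\le2^m\omega_0^{\alpha+1}$, we may replace each exponent $\frac mj$ by any smaller positive number. We use $\theta_j$ for $j\ge2$ and $2\alpha+2$ for $j=1$. The term $j=1$ is then $(\omega_1^2/\omega_0)^{\alpha+1}$. If $y\le\omega_2$, then $\omega_1^2/\omega_0\le\omega_1\le C\omega_2$. Otherwise $\omega_1\le Cy$, and since $x+y\le2\omega_0$ we get $\omega_1^2/\omega_0\le C\Phi(x,y)$.
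\end{proof}

\begin{lem}\label{eA2}
Given $p>1$, there exists $C$ such that for all $x,y\in\C$ and $L\ge1$,
\begin{equation*}
\Bigl(\int_0^1\Phi(x+sy,L^{-1}y)^p\,ds\Bigr)^{\frac1p}\le CL^{-1-\frac1p}\Phi(x,y).
\end{equation*}
\end{lem}

\begin{proof}
By homogeneity we may assume $y=1$, so that $\Phi(x,y)=(1+|x|)^{-1}$. If $|x|\ge2$, then $\Phi(x+s,L^{-1})\le2L^{-2}|x|^{-1}\le3L^{-2}\Phi(x,1)$. If $|x|\le2$, then $\Phi(x,1)\ge\frac13$ and $\Phi(x+s,L^{-1})\le L^{-1}(1+L|s+\Re x|)^{-1}$. It remains to integrate in $s$.
\end{proof}

The last lemma is a classical asymptotic formula, see~\cite[Section~2.8]{Erdelyi}.

\begin{lem}\label{eA3}
As $\omega\to+\infty$,
\begin{equation*}
\int_\R e^{i\omega s}F(s)B(s)\,ds=-2i\,\Gamma(\alpha+2)\sin\Bigl(\frac{\pi\alpha}2\Bigr)B(0)\,\omega^{-\alpha-2}+O(\omega^{-\alpha-3})
\end{equation*}
uniformly for $B$ in a bounded subset of $C_c^\infty((-1,1))$.
\end{lem}

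\begin{proof}
Fix an integer $M\ge\alpha+3$. On $[0,\infty)$, we write $B(s)=e^{-s}\sum_{j<M}c_js^j+R(s)$, where $c_0=B(0)$ and $R$ vanishes to order $M$ at $0$. The contribution of $R$ is $O(\omega^{-M})$, by $M$ integrations by parts. Moreover,
\begin{equation*}
\int_0^\infty e^{i\omega s-s}s^{\alpha+1+j}\,ds=\Gamma(\alpha+2+j)(1-i\omega)^{-\alpha-2-j}.
\end{equation*}
So the integral over $(0,\infty)$ equals $-\Gamma(\alpha+2)e^{i\frac{\pi\alpha}2}B(0)\omega^{-\alpha-2}+O(\omega^{-\alpha-3})$. In the same way, since $F$ is odd, the integral over $(-\infty,0)$ equals $\Gamma(\alpha+2)e^{-i\frac{\pi\alpha}2}B(0)\omega^{-\alpha-2}+O(\omega^{-\alpha-3})$.
\end{proof}

\end{document}
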